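\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{tr.deg}
\numberwithin{equation}{section}

\begin{document}

\title[Integrability of Symmetric Toda on All Leaves]{Liouville Integrability of Symmetric Toda on All Symplectic Leaves}
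\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split real semisimple group with the standard Poisson Lie structure, and let $K$ be a maximal compact subgroup. We prove that on every symplectic leaf of $G/K$ the Hamiltonians from $K\backslash G/K$ are superintegrable, and that they can be completed by rational functions to a Liouville integrable system. We also prove Liouville integrability by rational functions for characteristic systems on all symplectic leaves of $G$, and for the full symmetric Toda and Kostant--Toda flows on all coadjoint orbits.
\end{abstract}

\maketitle

\section*{Introduction}

The open Toda lattice and its relativistic version are the smallest members of two large families of Hamiltonian systems. In the first family the phase space is a coadjoint orbit of a Borel subgroup, and the Hamiltonians are invariant polynomials on a semisimple Lie algebra \cite{Ko,Sy}. In the second the phase space is a symplectic leaf of a Poisson Lie group or of its symmetric space, and the Hamiltonians come from class functions on the group \cite{STS,HKKR,Sch}.

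In both families the Hamiltonians commute and their flows are solved by factorization. But the number of independent Hamiltonians is at most the rank $r$ of the group, while the dimension of a leaf can be of order $r^2$. There are two ways to make up for this.

\begin{defn}\label{def}
Let $S$ be a symplectic leaf of dimension $2n$ in an algebraic Poisson variety over $\kk=\R$ or $\C$, and let $\kk(S)$ be the field of rational functions on its Zariski closure. A Poisson commutative algebra $I$ of regular functions is
\begin{enumerate}
\item {\it superintegrable of rank $k$} on $S$ if $I|_S$ has transcendence degree $k$ and its Poisson centralizer in $\kk(S)$ has transcendence degree $2n-k$;
\item {\it rationally integrable} on $S$ if $I|_S$ lies in a Poisson commutative subfield of $\kk(S)$ of transcendence degree $n$.
\end{enumerate}
\end{defn}

The first notion is that of Nekhoroshev \cite{N}. The second is Liouville integrability with rational integrals, independent on a dense open subset of $S$. For smooth functions there is a general construction leading from noncommutative to commutative integrability \cite{BJ}. It uses cut-off functions and does not give rational integrals.

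In the first family, rational integrability on generic orbits was proved by Deift, Li, Nanda and Tomei \cite{DLNT} for $\mf{sl}_n$, and by Gekhtman and Shapiro \cite{GS} for all simple Lie algebras. The latter paper opens with the question of what happens on an arbitrary orbit. Special non-generic cases are treated in \cite{Sy,DSV}; for a recent account see \cite{CST}.

In the second family, Liouville integrability is known for Coxeter leaves \cite{HKKR} and for generic leaves of $GL_n$ \cite{DLT,Li}. Superintegrability of class functions on simple Poisson Lie groups is due to Reshetikhin \cite{R}. For the symmetric space of a split real group, Reshetikhin and Schrader \cite{RS} proved superintegrability on the leaves where the Hamiltonians have the full rank $r$, and indicated briefly how the other leaves might be treated.

This paper strengthens the theorem of \cite{RS}. The leaves of the symmetric space $G_\R/K$ are grouped into cells labelled by elements $u$ of the Weyl group, and a leaf in the cell $u$ has dimension $\ell(u)+\rk(u-1)$. Let $J(u)$ be the set of simple roots whose reflections occur in a reduced word for $u$. Following \cite{RS}, we call the functions coming from $K\backslash G_\R/K$ the reflection Hamiltonians.

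\begin{thm}\label{main}
Let $G_\R$ be a split real semisimple group, and let $S$ be any symplectic leaf of $G_\R/K$, lying in the cell $u$. Then the reflection Hamiltonians are
\begin{enumerate}
\item superintegrable of rank $|J(u)|$ on $S$;
\item rationally integrable on $S$.
\end{enumerate}
\end{thm}

The main point is part (2). To our knowledge it is new even for generic leaves outside type $A$. We prove the same statement for all leaves of $G$ (Theorem \ref{char}) and for all coadjoint orbits in the first family (Theorem \ref{lin}). The last result answers the question of \cite{GS}, and its symmetric version holds for every real form.

For generic leaves we construct a group analog of the integrals of \cite{GS}. These integrals may have zeros and poles along a smaller leaf, so they cannot simply be restricted to it. Instead we pass to smaller leaves one divisor at a time, take leading terms, and show that an integral lost in this process is either not needed or can be replaced by a new Casimir function. Limits of commutative subalgebras go back to Vinberg \cite{V}, and leading terms are used to produce integrable systems in \cite{LLL}.

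The paper is organized as follows. Section \ref{PS} recalls the Poisson structures and their leaves. Section \ref{GL} constructs commuting integrals on generic leaves, and section \ref{AL} proves Theorem \ref{main}. Section \ref{CS} treats characteristic systems on $G$, and section \ref{LT} treats Toda flows on coadjoint orbits.

\section{The standard Poisson structure on $G$ and on the symmetric space}\label{PS}

Varieties are defined over $\kk=\R$ or $\C$, and irreducibility and genericity refer to complex points. The transcendence degree of a field of rational functions equals the dimension of the span of their differentials at a generic point. We use Rosenlicht's theorem in the following form: if an algebraic group acts on an irreducible variety, then on a dense invariant open set the differentials of the rational invariants span the conormal spaces to the orbits.

For an irreducible Poisson variety $Y$, let $\rk Y$ be the generic rank of the Poisson tensor, and put
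\[
\bb(Y)=\dim Y-\tfrac12\rk Y .
\]
A Poisson commutative subfield of $\kk(Y)$ has transcendence degree at most $\bb(Y)$. We call it {\it complete} if equality holds.

\subsection{The group}
Let $G$ be a connected, simply connected semisimple algebraic group of rank $r$, split over $\R$. Fix opposite Borel subgroups $B=HN$ and $B_-=HN_-$. Let $w_0$ be the longest element of the Weyl group, and put
\[
\nu=\ell(w_0),\qquad \kappa=\dim\ker(w_0-1).
\]
Let $\langle\,,\rangle$ be the Killing form. Choose real root vectors $E_\alpha$ with $\langle E_\alpha,E_{-\alpha}\rangle=1$, such that the anti-automorphism $\tau$ of $G$ which fixes $H$ and inverts the Cartan involution satisfies $\tau E_\alpha=E_{-\alpha}$. For $SL_n$, $\tau$ is the transposition.

Let $R$ be the operator on $\g$ equal to $1$ on $\mf n$, to $0$ on $\mf h$ and to $-1$ on $\mf n_-$. It is skew-symmetric and anticommutes with the orthogonal involution $\tau$. Define the two gradients of a function $f$ on $G$ by
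\[
\langle\nabla f(g),Z\rangle=\tfrac{d}{dt}f(e^{tZ}g)|_{t=0},\qquad \nabla'f(g)=\Ad_g^{-1}\nabla f(g).
\]
Up to a constant factor, the standard Poisson Lie bracket is
\begin{equation}\label{Gbr}
\{f_1,f_2\}_G=\langle R\nabla f_1,\nabla f_2\rangle-\langle R\nabla' f_1,\nabla' f_2\rangle .
\end{equation}
The subgroup $B$ is a Poisson subvariety, and $\tau$ is a Poisson automorphism.

\subsection{The symmetric space}
Put $\cT(g)=g\tau(g)$ and
\[
X=\cT(B)=\{na\tau(n)\mid n\in N,\ a\in H\}\simeq N\times H .
\]
This is an open subset of the fixed locus of $\tau$. At $x=\cT(g)$ we have $\nabla(\cT^*f)(g)=\mu_f(x)$, where
\[
\mu_f=\nabla f+\tau\nabla'f .
\]
The other gradient $\nabla'(\cT^*f)$ is fixed by $\tau$, and $\langle R\,\cdot,\cdot\rangle$ vanishes on $\tau$-fixed vectors. Hence
\begin{equation}\label{Xbr}
\{f_1,f_2\}_X=\langle R\mu_{f_1},\mu_{f_2}\rangle
\end{equation}
is a Poisson bracket on $X$, and the finite covering $\cT\colon B\to X$ is Poisson.

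Let $G_\R=NAK$ be the Iwasawa decomposition, where $K=\{g\in G_\R\mid \cT(g)=1\}$. The map $\cT$ identifies the Poisson manifold $G_\R/K$ of \cite{Sch,RS} with the component of $X(\R)$ given by $a\in A$. The algebra $I$ of {\it reflection Hamiltonians} is the restriction to $X$ of the algebra $\R[G]^G$ of class functions. Rational functions on $G_\R/K$ will mean rational functions on $X$, that is, of the matrix entries of $x=g\tau(g)$.

\subsection{Symplectic leaves}\label{leaves}
We need three facts about the double Bruhat cells $G^{v,u}=BvB\cap B_-uB_-$. They can be found in \cite[Theorems 2.2, 2.3, Proposition 2.4, Lemma 4.1]{KZ}; see also \cite{FZ,HKKR}.

First, $G^{v,u}$ is a union of symplectic leaves of dimension $\ell(u)+\ell(v)+\rk(u-v)$, which are permuted transitively by right translations by $H$.

Second, put $x_{\pm i}(t)=\exp(tE_{\pm\alpha_i})$. Let $\ii=(i_1,\dots,i_m)$ be a shuffle of a reduced word for $u$ in positive letters with a reduced word for $v$ in negative letters. Then the map
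\begin{equation}\label{chart}
\mathbb A^m\times H\to G,\qquad (t,h)\mapsto x_{i_1}(t_1)\cdots x_{i_m}(t_m)\,h
\end{equation}
restricts to an open embedding of the torus $\mathbb G_m^m\times H$ into $G^{v,u}$.

Third, this map is Poisson for a bracket of the form
\begin{equation}\label{logcan}
\{t_j,t_k\}=c_{jk}t_jt_k,\qquad \{t_j,h^\lambda\}=\langle\alpha_{|i_j|},\lambda\rangle\, t_jh^\lambda,\qquad \{h^\lambda,h^{\lambda'}\}=0,
\end{equation}
where $c_{jk}\in\mathbb Q$ and $\lambda,\lambda'$ are weights. (In \cite{KZ} the factor $h$ stands on the left, which is a monomial change of variables.)

We call a bracket {\it log-canonical} if $\{y,y'\}=\omega(y,y')yy'$ for Laurent monomials $y,y'$, where $\omega$ is a rational skew-symmetric form on the lattice of monomials. The leaves of a log-canonical torus are the level sets of the monomials in the radical of $\omega$. They are the cosets of a subtorus, which for (\ref{logcan}) we denote by $T_\ii$.

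The variety $X$ is the union of the cells $X^u=\cT(G^{1,u})$. For a reduced word $\ii$ of $u$, put $n(t)=x_{i_1}(t_1)\cdots x_{i_m}(t_m)$. Then
\begin{equation}\label{Xchart}
\mathbb A^m\times H\to X,\qquad (t,a)\mapsto n(t)\,a\,\tau(n(t))
\end{equation}
embeds the torus as an open subset of $X^u$. It is Poisson for the log-canonical bracket obtained from (\ref{logcan}) by putting $a=h^2$. We keep the notation $T_\ii$ for the corresponding subtorus.

\begin{lem}\label{closure}
Let $S\subset X^u$ be a symplectic leaf of $G_\R/K$, and let $\ii$ be any reduced word for $u$. There is a real point $p$ of the torus such that (\ref{Xchart}) identifies $pT_\ii$ with a dense open subset of the Zariski closure $\overline S$. The same holds for complex leaves of $G$ and the map (\ref{chart}), with a complex point $p$.
\end{lem}

\begin{proof}
The torus is stable under right translations by $H$, so it meets every complex leaf of the cell. Its complement in such a leaf is a proper analytic subset. This subset cannot contain the real leaf $S$, which is totally real of maximal dimension. So the torus contains a point $p\in S$. Near $p$ the leaf $S$ coincides with $pT_\ii(\R)$. Since $S$ is a connected analytic manifold, a polynomial vanishes on $S$ if and only if it vanishes on $pT_\ii$. The complex case is the same.
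\end{proof}

\section{Commuting integrals on generic leaves}\label{GL}

\subsection{The bracket of $B$-invariant functions}
Invariance of functions on $G$ will always refer to conjugation. Consider the skew-symmetric biderivation
\[
\{f_1,f_2\}_0=\langle\nabla f_1,\nabla'f_2\rangle-\langle\nabla'f_1,\nabla f_2\rangle .
\]
Up to a factor this is the quasi-Poisson bracket of \cite{AKM}. We will not need the Jacobi identity for it. The next lemma is close to computations in \cite{R,RS}.

\begin{lem}\label{Binv}
\begin{enumerate}
\item Restriction to $X$ is a well-defined embedding of $\kk(G)^B$ into $\kk(X)$.
\item If $f_1,f_2\in\kk(G)^B$, then $\{f_1,f_2\}_G=\{f_1,f_2\}_0$ and $\{f_1,f_2\}_X=\{f_1,f_2\}_0|_X$.
\item If $f_1\in\kk(G)^B$ and $f_2\in\kk(G)^{B_-}$, then $\{f_1,f_2\}_G=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\Ad_BX$ contains $\Ad_{NA}\Ad_KA=\Ad_{G_\R}A$, which is Zariski dense in $G$. So $X$ meets every nonempty $B$-stable open set. This proves (1).

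Write $\xi,\xi'$ and $\eta,\eta'$ for the gradients of $f_1$ and $f_2$, and put $\xi^\circ=\xi-\xi'$, $\eta^\circ=\eta-\eta'$. Then
\[
\{f_1,f_2\}_G=\langle R\xi^\circ,\eta\rangle-\langle\xi',R\eta^\circ\rangle .
\]
Since $f_1$ is $B$-invariant, $\xi^\circ\in\mf b^\perp=\mf n$. In case (3) we have $\eta^\circ\in\mf n_-$, and the bracket equals
\[
\langle\xi^\circ,\eta\rangle+\langle\xi',\eta^\circ\rangle=\langle\xi,\eta\rangle-\langle\xi',\eta'\rangle=0 .
\]
In case (2) we have $\eta^\circ\in\mf n$. Then $\langle\xi^\circ,\eta^\circ\rangle=0$, and the bracket equals $\langle\xi^\circ,\eta\rangle-\langle\xi,\eta^\circ\rangle=\{f_1,f_2\}_0$.

Finally, expanding (\ref{Xbr}) at $x\in X$ gives
\begin{align*}
\{f_1,f_2\}_X-\{f_1,f_2\}_G&=\langle R\xi,\tau\eta'\rangle-\langle R\xi',\tau\eta\rangle
=\langle R\xi^\circ,\tau\eta\rangle+\langle\xi,R\tau\eta^\circ\rangle\\
&=\langle\xi^\circ,\tau\eta\rangle-\langle\xi,\tau\eta^\circ\rangle=\langle\xi,\tau\eta'\rangle-\langle\xi',\tau\eta\rangle .
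\end{align*}
This vanishes, because $\tau(x)=x$ implies $\tau\eta'=\Ad_x\tau\eta$.
\end{proof}

\subsection{Shift of the argument on the group}
In this subsection and the next, $G$ may be any connected split semisimple group, with any nondegenerate invariant form on $\g$. We write $\g_y$ for the centralizer of $y\in\g$. The index of a Lie algebra is the minimal dimension of a coadjoint stabilizer. The index of $\g_y$ is always at least $r$. We use the following theorem of Bolsinov \cite[Theorem 3.2]{Bo}; see also \cite[Lemma 2.1 and its proof]{MY}.

\begin{prop}[Bolsinov]\label{bols}
Suppose that $\g_y$ has index $r$, and let $2m$ be the dimension of the adjoint orbit of $y$. For generic $z\in\g$ all elements $z+sy$, $s\in\C$, are regular. The space $V=\sum_s\g_{z+sy}$ has dimension $r+m$, and its image in $\g/\g_y$ has dimension $m$.
\end{prop}

By continuity, $V$ is already spanned by the $\g_{z+sy}$ with $s$ in any infinite set.

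Let $\theta$ be the highest root of a simple factor of $\g$, and let $e=E_\theta$. Let $P=LU\supset B$ be the parabolic subgroup stabilizing the line through $e$. The roots of $L$ are those orthogonal to $\theta$, and $\mf u$ is a Heisenberg algebra with center $\kk e$. Write $\dim\mf u=2m-1$. We have $\ad_e^3=0$ and $\g_e=\mf l_0\oplus\mf u$, where $\mf l_0=\ker\theta\subset\mf l$ is reductive of rank $r-1$. Thus the orbit of $e$ has dimension $2m$.

Take a linear form on $\g_e$ which is regular on $\mf l_0$, nonzero on $e$, and zero on the other root vectors in $\mf u$. Its stabilizer has dimension $(r-1)+1$. So Proposition \ref{bols} applies to $y=e$.

For a class function $f$, write $f(g\exp(se))=\sum_j f_{(j)}(g)s^j$. Let $\cE$ be the field generated by all the functions $f_{(j)}$.

\begin{lem}\label{shift}
The bracket $\{\,,\}_0$ vanishes on $\cE$. The subfield $\cE^P$ contains the class functions and has transcendence degree at least $r+m-1$.
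\end{lem}

\begin{proof}
The field $\cE$ is also generated by the functions $g\mapsto f(g\exp(se))$, $s\in\kk$. Take two of them, with parameters $s\ne t$, and with gradients $\xi,\xi'$ and $\eta,\eta'$. Since $\xi=(\nabla f)(g\exp(se))$ commutes with $g\exp(se)$, we have $\xi'=\Ad_{\exp(se)}\xi$. Likewise $\eta'=\Ad_{\exp(te)}\eta$. The function
\[
\psi(c)=\langle\Ad_{\exp(ce)}\xi,\eta\rangle
\]
is a polynomial in $c$ of degree at most two. The identity $\langle\xi',\eta'\rangle=\langle\xi,\eta\rangle$ says that $\psi(s-t)=\psi(0)$. Hence $\psi(c)=\psi(s-t-c)$ for all $c$. The bracket of our two functions is $\psi(-t)-\psi(s)$, so it vanishes.

Next we show that $\td\cE\ge r+m$. Take a generic $z$ in Proposition \ref{bols}. Choose finitely many $s_i\in\kk$ such that the elements $z+s_ie$ are regular semisimple and their centralizers span $V$. For small $\varepsilon\neq0$,
\[
\exp(\varepsilon z)\exp(\varepsilon s_ie)=\exp(\varepsilon z_i(\varepsilon)),\qquad \lim_{\varepsilon\to0}z_i(\varepsilon)=z+s_ie .
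\]
At this point the gradients of the class functions span the Cartan subalgebra $\g_{z_i(\varepsilon)}$, which tends to $\g_{z+s_ie}$. So the gradients of elements of $\cE$ at $\exp(\varepsilon z)$ span a space of dimension at least $\dim V=r+m$.

Finally, $f_{(j)}(pgp^{-1})=\theta(p)^{-j}f_{(j)}(g)$ for $p\in P$. Fix a nonzero coefficient $c$ of some degree $j_0>0$. All the ratios $f_{(j)}^{\,j_0}/c^{\,j}$ lie in $\cE^P$, so $\cE$ is algebraic over $\cE^P(c)$.
\end{proof}

\subsection{Chopping}
Put $G'=L/Z(L)$ and identify its Lie algebra with $[\mf l,\mf l]$. Let $\dot s$ represent the reflection $s_\theta$ in the rank one subgroup attached to $\theta$. It normalizes $L$ and conjugates $U$ to the opposite subgroup. It also centralizes $[L,L]$, because a root orthogonal to $\theta$ is strongly orthogonal to it. Every element of the open set $U\dot sLU\subset G$ has a unique factorization $v_1\dot s\,l\,v_2$, and we define
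\[
\phi(v_1\dot s\,l\,v_2)=\bar l\in G'.
\]
Here the bar denotes the projection $P\to G'$. Since $\dot s$ acts trivially on $G'$,
\begin{equation}\label{equiv}
\phi(p_1gp_2)=\bar p_1\,\phi(g)\,\bar p_2,\qquad p_1,p_2\in P .
\end{equation}
For $SL_n$ this is a Schur complement, as in the chopping construction of \cite{DLNT,EFS}.

\begin{prop}\label{generic}
There is a subfield $\cF(G)\subset\kk(G)^B$ which contains the class functions, on which $\{\,,\}_0$ vanishes, and such that
\[
\td\cF(G)\ge\tfrac12(\nu+r+\kappa).
\]
\end{prop}

\begin{proof}
We use induction on $r$, starting from the trivial group. Let $\cF(G)$ be generated by $\cE^P$ and $\phi^*\cF(G')$. By (\ref{equiv}) it consists of $B$-invariants.

The orthogonal complement of $\mf l+\mf u$ is $\mf u$. So (\ref{equiv}) gives, for a function $f$ on $G'$,
\[
\nabla(\phi^*f)\in\nabla f+\mf u,\qquad \nabla'(\phi^*f)\in\nabla'f+\mf u .
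\]
Hence $\{\phi^*f_1,\phi^*f_2\}_0=\phi^*\{f_1,f_2\}_0$, and the bracket vanishes on $\phi^*\cF(G')$. For any functions $f_1,f_2$ on $G$,
\[
\{f_1,f_2\}_0=\langle\nabla f_1-\nabla'f_1,\ \nabla f_2+\nabla'f_2\rangle .
\]
If $f_1$ is $P$-invariant, the first argument lies in $\mf u$. If $f_2$ is a pull-back by $\phi$, the second lies in $\mf l+\mf u$. So $\cE^P$ commutes with $\phi^*\cF(G')$. Together with Lemma \ref{shift}, this shows that $\{\,,\}_0$ vanishes on $\cF(G)$.

Let $\nu',r',\kappa',w_0'$ refer to $G'$. At a generic point $g$ the map $\phi$ is a submersion, and it maps the $P$-orbit of $g$ onto a conjugacy class of codimension $r'$. A covector $\phi^*\zeta$ in the span of $d\cE^P$ annihilates the $P$-orbit, so $\zeta$ is conormal to this class. The spans of $d\cE^P$ and of $\phi^*d\cF(G')$ therefore meet in dimension at most $r'$, and
\[
\td\cF(G)\ge(r+m-1)+\tfrac12(\nu'+r'+\kappa')-r' .
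\]
We have $\nu=\nu'+2m-1$. Also $w_0=s_\theta w_0'$ acts as $w_0'$ on $\mf h\cap[\mf l,\mf l]$ and as a reflection on the center of $\mf l$, so $\kappa=\kappa'+(r-r')-1$. Substituting, the right hand side becomes $\frac12(\nu+r+\kappa)$.
\end{proof}

We return to the group $G$ of section \ref{PS}.

\begin{cor}\label{Xcomplete}
The reflection Hamiltonians lie in a complete subfield of $\R(X)$.
\end{cor}

\begin{proof}
We have $\dim X=\nu+r$, and $\rk X=\nu+r-\kappa$ by section \ref{leaves}. So $\bb(X)=\frac12(\nu+r+\kappa)$. Now apply Lemma \ref{Binv} to $\cF(G)$.
\end{proof}

\section{Integrability on arbitrary leaves}\label{AL}

\subsection{Restriction to divisors}
Let $D$ be an irreducible divisor in a smooth irreducible variety $Y$, and let $F\subset\kk(Y)$ be a subfield. The elements of $F$ without a pole along $D$ restrict to rational functions on $D$. These restrictions form a subfield $F|_D\subset\kk(D)$.

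\begin{lem}\label{restrict}
We have $\td F|_D\ge\td F-1$. If $D$ is a Poisson subvariety of a Poisson variety $Y$ and $F$ is Poisson commutative, then so is $F|_D$.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_k\in\kk(Y)$ have no pole along $D$, and suppose that they satisfy a nonzero polynomial relation over $F$. Divide the relation by a coefficient of minimal order along $D$ and restrict it to $D$. This gives a nonzero relation between the $f_i|_D$ over $F|_D$. So the transcendence degree of $\kk(D)$ over $F|_D$ is at most that of $\kk(Y)$ over $F$:
\[
\dim Y-1-\td F|_D\le\dim Y-\td F .
\]
The second claim holds because restriction to $D$ preserves brackets.
\end{proof}

\begin{prop}\label{descent}
Let $Z$ be the product of $\mathbb A^m$ and a split torus, with a log-canonical bracket. Suppose that a subalgebra $I\subset\kk[Z]$ lies in a complete subfield $F$ of $\kk(Z)$. Let $Y$ be either
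\begin{enumerate}
\item a coordinate hyperplane $\{t_j=0\}$, or
\item the leaf of the open torus of $Z$ through a $\kk$-point $p$.
\end{enumerate}
Then $I|_Y$ lies in a complete subfield of $\kk(Y)$.
\end{prop}

\begin{proof}
(1) Write $t=t_j$ and $\kk(Z)=\kk(Y)(t)$. The hyperplane $Y$ is a Poisson subvariety, and $\kk(Y)$ is also a Poisson subfield of $\kk(Z)$. The commutative field $F|_Y$ contains $I|_Y$. The form $\omega$ for $Y$ is the restriction of the form for $Z$ to a sublattice of corank one, so $\rk Y$ equals $\rk Z$ or $\rk Z-2$.

If $\rk Y=\rk Z$, then $\bb(Y)=\bb(Z)-1$, and $F|_Y$ is complete by Lemma \ref{restrict}.

Suppose that $\rk Y=\rk Z-2$, so that $\bb(Y)=\bb(Z)$. If every nonzero element of $F$ has order zero along $Y$, then $F|_Y\simeq F$ and we are done. Otherwise $F$ contains an element with leading term $ct^q$ at $t=0$, where $0\ne c\in\kk(Y)$ and $q\ne0$. The bracket is homogeneous in $t$:
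\[
\{\kk(Y)t^i,\kk(Y)t^k\}\subset\kk(Y)t^{i+k}.
\]
So the leading terms of commuting functions commute. Thus $ct^q$ commutes in $\kk(Z)$ with $F|_Y$, and hence with every element algebraic over $F|_Y$.

On the other hand, the radical of $\omega$ has larger rank for $Y$ than for $Z$. So there is a Laurent monomial $y\in\kk(Y)$ which is a Casimir function on $Y$ and has $\omega(y,t)\ne0$. Then
\[
\{y,ct^q\}=q\,\omega(y,t)\,y\,ct^q\ne0 .
\]
Therefore $y$ is transcendental over $F|_Y$. The field $F|_Y(y)$ is commutative, and it is complete by Lemma \ref{restrict}.

(2) The radical of $\omega$ is a direct summand of the lattice of monomials. Let $y_1,\dots,y_k$ be its basis. Impose the equations $y_i=y_i(p)$ one at a time. Each equation cuts out an irreducible Poisson divisor of the same rank, so $\bb$ drops by one. By Lemma \ref{restrict} the restricted field remains complete, and it contains the restriction of $I$.
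\end{proof}

\subsection{Liouville integrability}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Choose a reduced word for $w_0$. The corresponding map (\ref{Xchart}) from $Z=\mathbb A^\nu\times H$ to $X$ is regular, birational and Poisson. By Corollary \ref{Xcomplete}, the pull-back of $I$ lies in a complete subfield of $\R(Z)$.

Some subword $\ii$ of our word is a reduced word for $u$. Setting the other coordinates $t_j$ to zero turns the map (\ref{Xchart}) for $w_0$ into the map (\ref{Xchart}) for $\ii$. Apply Proposition \ref{descent}(1) to these coordinates one at a time. Then apply Proposition \ref{descent}(2) to the coset $pT_\ii$ of Lemma \ref{closure}. We obtain a complete subfield of $\R(S)$ containing $I|_S$.
\end{proof}

\subsection{Superintegrability}
The last step of the following proof is an infinitesimal version of the argument in \cite{RS}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
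Put $J=J(u)$. Let $L_J\supset H$ be the Levi subgroup with simple roots $J$, let $L_J'$ be its derived group, and put $H_J=H\cap L_J'$ and $B_J=B\cap L_J$. Let $p=(t,a)$ be as in Lemma \ref{closure}.

By (\ref{logcan}), the projection of $T_\ii$ to $H$ is $H_J$. Moreover, for a regular dominant weight $\lambda$, the Hamiltonian flow of $\log a^\lambda$ fixes $a$ and rescales all the $t_j$ with exponents of the same sign. So the closure of $pT_\ii$ contains $\{0\}\times aH_J$. It follows that
\begin{equation}\label{sandwich}
aH_J\subset\overline S\subset aL_J' .
\end{equation}
The semisimple part of an element of $aL_J'$ is conjugate to an element of $aH_J$. Hence a class function vanishes on $\overline S$ if and only if it vanishes on $aH_J$. The map from $H$ to its quotient by the Weyl group is finite, so
\[
\td I|_S=\dim H_J=|J| .
\]
The centralizer of $I|_S$ is annihilated by $|J|$ independent Hamiltonian vector fields, so its transcendence degree is at most $\dim S-|J|$. It remains to construct this many integrals.

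Let $f$ be a class function and $x\in\overline S$. The gradient $\nabla f(x)=\nabla'f(x)$ is fixed by the centralizer of $x$, which contains $x$ and the center of $L_J$. Hence $\mu_f(x)$ lies in $\mf l_J$, commutes with $x$, and is fixed by $\tau$. By (\ref{Xbr}), the Hamiltonian vector field of $f$ at $x$ is the infinitesimal conjugation by $R\mu_f$. This equals the infinitesimal conjugation by $(R+1)\mu_f\in\mf b_J$.

Let $Y$ be the closure of $\Ad_{B_J}\overline S$. Every nonempty $B_J$-stable open subset of $Y$ meets $\overline S$. So the rational $B_J$-invariants on $Y$ restrict to $\overline S$, and by the previous paragraph the restrictions commute with $I$. By Rosenlicht's theorem, at a generic $x\in\overline S$ the common kernel of their differentials is $T_x\overline S\cap T_x(\Ad_{B_J}x)$. We must show that this space has dimension at most $|J|$.

By (\ref{sandwich}), a generic $x\in\overline S$ is regular semisimple in $L_J$, so its centralizer in $\mf l_J$ has dimension $r$. For $Z\in\mf b_J$, the tangent vector $Zx-xZ$ is fixed by $\tau$ if and only if $Z+\tau Z$ commutes with $x$. The map $Z\mapsto Z+\tau Z$ is injective on $\mf b_J$, so such $Z$ form a space of dimension at most $r$. This space contains the center of $\mf l_J$, which has dimension $r-|J|$ and acts trivially. The required bound follows.
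\end{proof}

In particular, the genericity hypothesis of \cite{RS} holds exactly when every simple reflection occurs in $u$. The reflection Hamiltonians form a Liouville integrable system by themselves exactly when $\ell(u)+\rk(u-1)=2|J(u)|$.

\section{Characteristic systems on $G$}\label{CS}

The Hamiltonians of a characteristic system \cite{R} are the class functions, restricted to a symplectic leaf of $G$. Integrable systems of a different kind, built from twisted minors, were constructed on leaves of the cells $G^{u,u}$ in \cite{KZ}.

\begin{thm}\label{char}
The class functions are rationally integrable on every symplectic leaf of the complex Poisson Lie group $G$.
\end{thm}

\begin{proof}
The leaves in $G^{w_0,w_0}$ have dimension $2\nu$, so $\bb(G)=\nu+r$. The field $\cF(G)$ consists of $B$-invariants, and $\tau^*\cF(G)$ consists of $B_-$-invariants. By Lemma \ref{Binv}, and because $\tau$ is Poisson, they generate a commutative field $F$.

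A vector $\xi$ in the span of the gradients of both fields at $g$ satisfies $\xi-\Ad_g^{-1}\xi\in\mf n\cap\mf n_-=0$. For generic $g$ such vectors form a space of dimension $r$. Proposition \ref{generic} then gives
\[
\td F\ge(\nu+r+\kappa)-r=\nu+\kappa .
\]

Let $\omega_i$ be the fundamental weights. The ratios of generalized minors
\[
\Delta_{w_0\omega_i,\,\omega_i}\big/\Delta_{-w_0\omega_i,\,-\omega_i}
\]
are Casimir functions on $G$ \cite[Theorem 2.3 and Example 2.9]{KZ}. Under conjugation by $H$ they have weights $2(w_0-1)\omega_i$, and these weights span a space of dimension $r-\kappa$. Since $F$ consists of $H$-invariants, adjoining the ratios raises the transcendence degree by at least $r-\kappa$. So the class functions lie in a complete subfield of $\C(G)$.

Now take a word $\ii$ for the pair $(w_0,w_0)$, so that (\ref{chart}) is birational. It contains a subword for any pair $(v,u)$. We conclude by Proposition \ref{descent} and Lemma \ref{closure}, as in the proof of Theorem \ref{main}(2).
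\end{proof}

\section{Toda flows on coadjoint orbits}\label{LT}

Coadjoint orbits have no parametrization like (\ref{chart}). Here we replace Proposition \ref{descent} by Hamiltonian reduction.

\subsection{Reduction by a solvable group}

\begin{lem}\label{invariants}
Let $\Gamma=\mathbb G_a$ or $\mathbb G_m$ act on a smooth irreducible Poisson variety $M$, and suppose that the action is generated by a Hamiltonian $\mu$. Assume that $M$ is equivariantly birational to $\Gamma\times M'$, where $\Gamma$ acts by translations on the first factor. Then for every commutative subfield $F\subset\kk(M)$ there is a commutative subfield $F_1\subset\kk(M)^\Gamma$ which contains $F\cap\kk(M)^\Gamma$ and has $\td F_1\ge\td F$.
\end{lem}

\begin{proof}
Put $n=\td F$. Embed $\Gamma$ in $\mathbb P^1$, with coordinate $t$ and zero Poisson bracket. The function $t$ and the functions $(t,x)\mapsto f(t\cdot x)$, $f\in F$, generate a commutative subfield of $\kk(\mathbb P^1\times M)$ of transcendence degree $n+1$. Let $F'\subset\kk(M)$ be its restriction to the divisor $t=\infty$. By Lemma \ref{restrict}, $F'$ is commutative and $\td F'\ge n$.

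Let $F''\subset F'$ consist of the limits $\lim_{t\to\infty}f(t\cdot x)$, for those $f\in F$ for which the limit is finite. In the model $\Gamma\times M'$, this is the restriction of $F$ to the divisor $\{\infty\}\times M'$ of $\mathbb P^1\times M'$. So $F''$ is a subfield of $\kk(M)^\Gamma$, it contains $F\cap\kk(M)^\Gamma$, and $\td F''\ge n-1$ by Lemma \ref{restrict}.

If $\mu$ is transcendental over $F''$, take $F_1=F''(\mu)$. This field is commutative because $\mu$ commutes with all invariants. Otherwise $\mu$ is algebraic over the commutative field $F'$, and hence commutes with it. Then $F'\subset\kk(M)^\Gamma$, and we take $F_1=F'$.
\end{proof}

Let $Q$ be an algebraic group with a chain of connected subgroups
\[
1=Q_0\subset Q_1\subset\dots\subset Q_n=Q,
\]
each normal in $Q$, such that every $Q_j/Q_{j-1}$ is $\mathbb G_a$ or $\mathbb G_m$ over $\kk$. Let $Y\subset\q^*$ be an irreducible $Q$-stable subvariety. It is a Poisson subvariety, and after removing its singular locus we may assume that it is smooth. The next lemma is Vergne's construction of polarizations, carried out in families.

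\begin{lem}\label{vergne}
The field $\kk(Y)$ has a complete subfield.
\end{lem}

\begin{proof}
Let $Y_j$ be the closure of the image of $Y$ in $\q_j^*$. The field $\kk(Y_j)^{Q_j}$ commutes with $\kk(Y_j)$, which contains $\kk(Y_i)$ for $i\le j$. So the fields $\kk(Y_j)^{Q_j}$ generate a commutative subfield of $\kk(Y)$.

For generic $y\in Y$, let $\mf m_j$ be the radical of the form $y([\,\cdot,\cdot\,])$ on $\q_j$. By Rosenlicht's theorem, the differentials of our subfield span the image of $\sum_j\mf m_j$ in $T^*_yY$. This sum is a maximal isotropic subspace of $\q$ \cite[Lemma 1.12.3]{Di}. Hence its image is a maximal isotropic subspace of $T_y^*Y$.
\end{proof}

We identify $T^*Q$ with $Q\times\q^*$ by left translations. Functions on $\q^*$ then become left-invariant functions on $T^*Q$.

\begin{prop}\label{reduction}
Suppose that a subalgebra $I\subset\kk[\q^*]$ lies in a complete subfield of $\kk(T^*Q)$. Then $I|_Y$ lies in a complete subfield of $\kk(Y)$.
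\end{prop}

\begin{proof}
Let $M_0=T^*Q\times Y$, with the diagonal action of $Q$. Choose the sign of the bracket on $Y$ so that this action has the moment map
\[
\Phi(q,\xi,y)=\Ad_q^*\xi-y .
\]
We regard $I$ as an algebra of regular $Q$-invariant functions of $\xi$. By the hypothesis and Lemma \ref{vergne}, it lies in a commutative subfield of $\kk(M_0)$ of transcendence degree $n+\bb(Y)$.

Let $M_j=\Phi^{-1}(\q_j^\perp)/Q_j$ be the Hamiltonian reduction by the free action of $Q_j$. The normal subgroup $Q_j$ acts trivially on $\q_j^\perp$, so the coordinates $(q,\Phi,\Ad^*_{q^{-1}}y)$ give
\[
M_j\simeq(Q/Q_j)\times\q_j^\perp\times Y .
\]
Thus each $M_j$ is smooth and irreducible. The function $\xi$ identifies $M_n$ with $Y$, with its Lie--Poisson bracket up to sign.

The group $\Gamma=Q_j/Q_{j-1}$ acts on $M_{j-1}$. Its Hamiltonian is $\mu=\langle\Phi,Z\rangle$, for a suitable $Z\in\q_j\setminus\q_{j-1}$. The $\Gamma$-bundle $Q/Q_{j-1}\to Q/Q_j$ is Zariski locally trivial, as is every principal bundle for $\mathbb G_a$ or $\mathbb G_m$. So Lemma \ref{invariants} applies to $M_{j-1}$. The function $\mu$ is a Casimir function on $M_{j-1}/\Gamma$, and $M_j$ is the Poisson divisor $\mu=0$ in this quotient.

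By Lemmas \ref{invariants} and \ref{restrict}, a commutative subfield of $\kk(M_{j-1})$ containing $I$ yields a commutative subfield of $\kk(M_j)$ containing $I$, with a loss of at most one in transcendence degree. After $n$ steps we obtain a commutative subfield of $\kk(Y)$ which contains $I|_Y$ and has transcendence degree at least $\bb(Y)$.
\end{proof}

\subsection{Full symmetric Toda and full Kostant--Toda}
We consider two decompositions $\g=\q\oplus\mf k$ of a semisimple Lie algebra into subalgebras. Each comes with an element $\epsilon$ orthogonal to $[\mf k,\mf k]$.

In the {\it symmetric case}, $\g$ is any real semisimple Lie algebra, $\g=(\mf a+\mf n)\oplus\mf k$ is its Iwasawa decomposition, and $\epsilon=0$. The group $Q$ is the Zariski closure of $AN$ in the adjoint group.

In the {\it Kostant case}, $\g$ is split over $\kk$, $Q=B$, $\mf k=\mf n_-$, and $\epsilon=\sum_iE_{\alpha_i}$. Here we put $\mf a=\mf h$.

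In both cases $Q$ has a chain of normal subgroups as above. The Killing form identifies $\q^*$ with $\epsilon+\mf k^\perp$. The {\it Toda Hamiltonians} are the restrictions of the invariant polynomials on $\g$ to this affine space.

\begin{thm}\label{lin}
In both cases, for every irreducible $Q$-stable subvariety $Y\subset\q^*$, the Toda Hamiltonians lie in a complete subfield of $\kk(Y)$. In particular, they are rationally integrable on every coadjoint orbit.
\end{thm}

\begin{proof}
By Proposition \ref{reduction} it is enough to find a complete subfield of $\kk(T^*Q)$ containing the Toda Hamiltonians. Consider
\[
\Psi\colon T^*Q=Q\times(\epsilon+\mf k^\perp)\to\g,\qquad \Psi(q,x)=\Ad_qx .
\]
This map is Poisson up to sign, by the reduction of \cite{RSTS}. Indeed, $G\times(\epsilon+\mf k^\perp)\subset T^*G$ is the level set of the moment map of the right $\mf k$-action at a character of $\mf k$. The subvariety $Q\times(\epsilon+\mf k^\perp)$ is a transversal to the $\mf k$-orbits, and the canonical one-form restricts on it to that of $T^*Q$. Finally, $\Psi$ is the restriction of the moment map of the left $G$-action.

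The image of $\Psi$ has the same Zariski closure as $\Ad_G\mf a$. In the symmetric case this follows from $G_\R=ANK$ and $\mf k^\perp=\Ad_K\mf a$. In the Kostant case both sets are dense in $\g$, because $\epsilon+\mf b_-$ is $N_-$-stable and meets every regular semisimple orbit, and $BN_-$ is dense in $G$.

Fix a generic $\kk$-point $y\in\mf a$. Its orbit has dimension $2\dim\mf n$, and $\g_y$ is reductive, so it has index $r$. Choose a generic $\kk$-point $z\in\g$ as in Proposition \ref{bols}. The functions
\[
x\mapsto f(x+sz),\qquad f\in\kk[\g]^G,\ s\in\kk,
\]
commute for the Lie--Poisson bracket \cite{MF}. Their gradients at $y$ span a space containing $\g_{z+y/s}$ for almost all $s$, hence containing $V$. So along the orbit of $y$ their differentials have rank at least $\dim\mf n$. The functions with $s=0$ are constant along this orbit and have rank $\dim\mf a$ along $\mf a$.

Thus the pull-backs of these functions by $\Psi$ generate a commutative field of transcendence degree at least $\dim\mf n+\dim\mf a=\dim Q$. The pull-backs with $s=0$ are the Toda Hamiltonians.
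\end{proof}

In the Kostant case, taking for $Y$ the annihilator of an ideal of $\mf b$ contained in $\mf n$ gives Liouville integrability of all the intermediate Toda systems of \cite{DSV}.

\section{Conclusion}

We have shown that genericity of the phase space is not needed for Liouville integrability of Toda systems, whether on $G_\R/K$, on $G$, or on coadjoint orbits. The following questions are not settled by our arguments.

\begin{itemize}
\item {\it Can the commuting integrals be chosen regular on the whole leaf?} Ours are rational and may have poles on it. On non-generic leaves they are defined by a sequence of limits, and we have no closed formulas for them.

\item {\it Does rational integrability hold for the other systems listed in \cite{RS},} namely on loop groups, for spin chains with reflecting boundaries, and for Belavin--Drinfeld structures? Proposition \ref{descent} applies whenever the leaves are reached through the coordinate strata of a log-canonical chart. In such cases only the generic leaves need to be treated.
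\end{itemize}

\begin{thebibliography}{HKKR}

\bibitem[AKM]{AKM} A. Alekseev, Y. Kosmann-Schwarzbach, E. Meinrenken, {\it Quasi-Poisson manifolds}, Canad. J. Math. {\bf 54} (2002), 3--29.

\bibitem[Bo]{Bo} A. Bolsinov, {\it Commutative families of functions related to consistent Poisson brackets}, Acta Appl. Math. {\bf 24} (1991), 253--274.

\bibitem[BJ]{BJ} A. Bolsinov, B. Jovanovi\'c, {\it Noncommutative integrability, moment map and geodesic flows}, Ann. Global Anal. Geom. {\bf 23} (2003), 305--322.

\bibitem[CST]{CST} Yu. Chernyakov, G. Sharygin, D. Talalaev, {\it Lie-Bianchi integration of the full symmetric Toda system and the Lanczos transform}, {\tt arXiv:2611.35904}.

\bibitem[DSV]{DSV} P. Damianou, H. Sabourin, P. Vanhaecke, {\it Intermediate Toda systems}, Regul. Chaotic Dyn. {\bf 20} (2015), 277--292.

\bibitem[DLNT]{DLNT} P. Deift, L.-C. Li, T. Nanda, C. Tomei, {\it The Toda flow on a generic orbit is integrable}, Comm. Pure Appl. Math. {\bf 39} (1986), 183--232.

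\bibitem[DLT]{DLT} P. Deift, L.-C. Li, C. Tomei, {\it Matrix factorizations and integrable systems}, Comm. Pure Appl. Math. {\bf 42} (1989), 443--521.

\bibitem[Di]{Di} J. Dixmier, {\it Enveloping Algebras}, Graduate Studies in Mathematics 11, AMS, 1996.

\bibitem[EFS]{EFS} N. Ercolani, H. Flaschka, S. Singer, {\it The geometry of the full Kostant-Toda lattice}, in Integrable Systems (Luminy, 1991), Progr. Math. 115, Birkh\"auser, 1993.

\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, {\it Double Bruhat cells and total positivity}, J. Amer. Math. Soc. {\bf 12} (1999), 335--380.

\bibitem[GS]{GS} M. Gekhtman, M. Shapiro, {\it Noncommutative and commutative integrability of generic Toda flows in simple Lie algebras}, Comm. Pure Appl. Math. {\bf 52} (1999), 53--84.

\bibitem[HKKR]{HKKR} T. Hoffmann, J. Kellendonk, N. Kutz, N. Reshetikhin, {\it Factorization dynamics and Coxeter-Toda lattices}, Comm. Math. Phys. {\bf 212} (2000), 297--321.

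\bibitem[KZ]{KZ} M. Kogan, A. Zelevinsky, {\it On symplectic leaves and integrable systems in standard complex semisimple Poisson-Lie groups}, Int. Math. Res. Not. (2002), no. 32, 1685--1702, {\tt arXiv:math/0203069}.

\bibitem[Ko]{Ko} B. Kostant, {\it The solution to a generalized Toda lattice and representation theory}, Adv. Math. {\bf 34} (1979), 195--338.

\bibitem[Li]{Li} L.-C. Li, {\it The SVD flows on generic symplectic leaves are completely integrable}, Adv. Math. {\bf 128} (1997), 82--118.

\bibitem[LLL]{LLL} Yanpeng Li, Yu Li, J.-H. Lu, {\it Polynomial integrable systems from cluster structures}, {\tt arXiv:2411.18904}.

\bibitem[MF]{MF} A. Mishchenko, A. Fomenko, {\it Euler equations on finite-dimensional Lie groups}, Math. USSR Izv. {\bf 12} (1978), 371--389.

\bibitem[MY]{MY} A. Molev, O. Yakimova, {\it Quantisation and nilpotent limits of Mishchenko--Fomenko subalgebras}, {\tt arXiv:1711.03917}.

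\bibitem[N]{N} N. Nekhoroshev, {\it Action-angle variables and their generalizations}, Trans. Moscow Math. Soc. {\bf 26} (1972), 180--197.

\bibitem[R]{R} N. Reshetikhin, {\it Integrability of characteristic Hamiltonian systems on simple Lie groups with standard Poisson Lie structure}, Comm. Math. Phys. {\bf 242} (2003), 1--29.

\bibitem[RS]{RS} N. Reshetikhin, G. Schrader, {\it Superintegrability of symmetric Toda} (also titled {\it Superintegrability of generalized Toda models on symmetric spaces}), {\tt arXiv:1802.00356}.

\bibitem[RSTS]{RSTS} A. Reyman, M. Semenov-Tian-Shansky, {\it Reduction of Hamiltonian systems, affine Lie algebras and Lax equations}, Invent. Math. {\bf 54} (1979), 81--100.

\bibitem[Sch]{Sch} G. Schrader, {\it Integrable systems from the classical reflection equation}, {\tt arXiv:1405.5506}.

\bibitem[STS]{STS} M. Semenov-Tian-Shansky, {\it Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. {\bf 21} (1985), 1237--1260.

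\bibitem[Sy]{Sy} W. Symes, {\it Systems of Toda type, inverse spectral problems, and representation theory}, Invent. Math. {\bf 59} (1980), 13--51.

\bibitem[V]{V} E. Vinberg, {\it On certain commutative subalgebras of a universal enveloping algebra}, Math. USSR Izv. {\bf 36} (1991), 1--22.

\end{thebibliography}
\end{document}
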